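\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{ntheo}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\Yf}{Y_{\mathrm{fin}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\ent}{\mathbb{Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cpx}{\mathbb{C}}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}%
\fontseries{m}\fontshape{n}\selectfont Sh}}

\begin{document}
\title{A short proof of the local-global principle\\ for oriented embedding functors}
\author{Claude}
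\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
{\small We give a short proof of Lee's local-global principle for embedding a torus with a prescribed root datum into a reductive group over a global field. The argument takes place in one finite Galois extension and is the same in all characteristics. A single observation, about cocharacters that are Galois conjugate to their negatives, deals with the real places, with type $C$ and with generic root data. We also give short proofs of the local criterion in terms of Tits indices and of the correspondence with algebras with involution.

\noindent{\bf Key words:} maximal torus, root datum, embedding functor, local-global principle, Tits index

\noindent{\bf MSC 2020:} 11E72, 14G12, 20G30.}

\section*{Introduction}

Let $k$ be a global field, $G$ a reductive $k$-group and $T$ a $k$-torus. Suppose that $T$ is a maximal torus of $G$ over every completion of $k$. One would like to know whether the same is true over $k$. For classical groups this is a question on algebras with involution, studied by Prasad and Rapinchuk \cite{PR}. Lee \cite{L} formulated it for all reductive groups. One equips $T$ with a twisted root datum $\Psi$, fixes an orientation $u$, and asks for a $k$-point of the \emph{oriented embedding functor} $\fE(G,\Psi,u)$. The main theorem is the following (\cite{L}, Thm.~3.11; we use the numbering of the arXiv version).

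\begin{ntheo}
Let $G$ be a reductive group over a global field $k$. Let $\Psi$ be a twisted root datum with torus $T$, and $u$ an orientation of $\Psi$ with respect to $G$. Assume one of the following:
\begin{itemize}
\item[1.] over $k^s$, every irreducible component of the root system is of type $C$;
\item[2.] $T$ is anisotropic over some completion of $k$;
\item[3.] $\Psi$ is generic.
\end{itemize}
If $\fE(G,\Psi,u)$ has a $k_v$-point for every place $v$, then it has a $k$-point.
\end{ntheo}

The proof in \cite{L} first represents the functor by a homogeneous space and reduces to simply connected groups. Borovoi's theorem \cite{Bo2}, with a separate argument for function fields, then places the obstruction in $\sha^2$ of a torus. This group is shown to vanish in three different ways. Case 1 uses the classification of forms by \'etale algebras with involution and the Brauer--Hasse--Noether theorem. Case 2 uses a lemma of Kneser (\cite{San}, Lemma 1.9). Case 3 uses Coxeter elements and Chebotarev's theorem. Later work makes the obstruction explicit for classical groups \cite{BLP}, treats more general homogeneous spaces over function fields \cite{DH}, and characterizes embedding functors among homogeneous spaces \cite{GL}.

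The proof below goes directly from two classical theorems to the result. They are the Tate--Nakayama theorem and the Hasse principle for torsors under simply connected groups, and both already underlie the results quoted in \cite{L}. Call a cocharacter \emph{symmetric} if it is Galois conjugate to its negative. A symmetric cocharacter remains symmetric at some finite place, because a quadratic extension does not split everywhere (Lemma~\ref{sym}). Now the real places contribute only symmetric cocharacters to the Tate--Nakayama sequence. In Cases 1 and 3, symmetric cocharacters generate the middle term of that sequence. In Case 2, one place already supplies the whole middle term. So we need no representability, no general theorem on homogeneous spaces, no approximation theorem, no classification of forms, and neither Coxeter elements nor Chebotarev's theorem. No result of \cite{L} is used.

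The frame of the argument is not new. The group extension of Section~\ref{s:ext} is due to Springer \cite{Sp}. Splitting it, correcting at the real places and applying the Hasse principle is the method of Borovoi \cite{Bo1}, \cite{Bo2}, which goes back to Harder; \cite{L} follows it over function fields. For compensating local classes at other places, compare \cite{Bo3}. Case 2 is Kneser's argument (cf.\ \cite{PlR}, \S6.3). Tate--Nakayama theory was applied to the transfer of tori over number fields by Langlands and Kottwitz (\cite{Ko}, \S\S9--10), and a related cohomological approach appears in an appendix to \cite{PR}. The word ``symmetric'' is borrowed from \cite{LS}. What we contribute is the reduction of the separate arithmetic steps to Lemma~\ref{sym}, in a form that uses only the action of a group on a set.

The theorem is proved in Sections~\ref{s:emb}, \ref{s:sym} and \ref{s:lgp}. The last two subsections are complements which its proof does not use. They treat the criterion over local fields and the correspondence with algebras with involution.

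\section{General facts and notation}

This section fixes the notation and states the results quoted in the proof of the main theorem.

\subsection{Root data and reductive groups}

Let $k$ be a field with separable closure $k^s$, and $G$ a connected reductive $k$-group. A \emph{twisted root datum} $\Psi$ is a $k$-torus $T$ together with a root datum $(X^*(T),X_*(T),R,R^\vee)$ preserved by $\Gal(k^s/k)$. We assume that over $k^s$ it is isomorphic to the root datum of $G$. It is \emph{generic} if the image of the Galois group in the automorphism group of $X_*(T)$ contains the Weyl group $W$.

Let $Y\subseteq X_*(T)$ be the lattice spanned by the coroots, and $S$ the $k$-torus with cocharacter lattice $Y$. Let $\rho:\tG\to G$ be the simply connected cover of the derived group. If $T'$ is a maximal torus of $G$, then $\rho^{-1}(T')$ is a maximal torus of $\tG$ which determines $T'$, and $\rho$ identifies its cocharacter lattice with the coroot lattice of $T'$.

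\begin{prop}\label{split}
Let $H$ be a reductive group over a field $F$. Any two split maximal tori of $H$ are conjugate under $H(F)$. Every element of the Weyl group of such a torus has a representative in $H(F)$.
\end{prop}
\begin{proof}
\cite{B}, 20.9 and 21.2.
\end{proof}

\subsection{Global fields}\label{s:glob}

Let $k$ be a global field, and $L/k$ a finite Galois extension with group $\Gamma$ which splits $S$. For a place $w$ of $L$ above $v$, let $\Gamma_w=\Gal(L_w/k_v)\subseteq\Gamma$. Consider the endomorphisms $N=\sum_{\gamma\in\Gamma}\gamma$ and $N_w=\sum_{\gamma\in\Gamma_w}\gamma$ of $Y$, and put
\[
Y^0=\ker N,\qquad Y^0_w=\ker N_w\subseteq Y^0,\qquad IY=\sum_{\gamma\in\Gamma}(\gamma-1)Y.
\]
Then $Y^0/IY=\widehat H^{-1}(\Gamma,Y)$ is the torsion subgroup of $Y/IY$. The image of $Y_w^0$ in it depends only on $v$, since $Y^0_{\gamma w}=\gamma Y^0_w$. In a sum or family indexed by $v$, one place $w$ is chosen above each $v$.

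\begin{theo}[Tate--Nakayama]\label{TN}
There is an exact sequence
\begin{multline*}
H^1(\Gamma,S(L))\to\bigoplus_v H^1(\Gamma_w,S(L_w))\xrightarrow{\ \theta\ }Y^0/IY\\
\to H^2(\Gamma,S(L))\to\bigoplus_v H^2(\Gamma_w,S(L_w)).
\end{multline*}
The first and last maps are the localizations, and $\theta$ maps the summand at $v$ onto the image of $Y^0_w$.
\end{theo}
\begin{proof}
This holds for any torus split by $L$. It is the cohomology sequence of $S(L)\to S(\mathbb A_L)\to S(\mathbb A_L)/S(L)$, in which the Tate--Nakayama isomorphisms identify $\theta$ with the sum of the corestrictions $\widehat H^{-1}(\Gamma_w,Y)\to\widehat H^{-1}(\Gamma,Y)$. See \cite{Ta} or \cite{PlR}, \S6.3, and \cite{BK}, Chap.~3 for an account over all global fields.
\end{proof}

\begin{theo}[Kneser, Harder, Chernousov]\label{HP}
Let $H$ be a semisimple simply connected group over a global field $k$. A class in $H^1(k,H)$ which is trivial at all archimedean places is trivial.
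\end{theo}
\begin{proof}
\cite{PlR}, Thm.~6.6 for number fields; \cite{H}, Satz A for function fields.
\end{proof}

\begin{prop}\label{quad}
In a separable quadratic extension of global fields, some finite place does not split.
\end{prop}
\begin{proof}
\cite{CF}, Chap.~VII, \S8.
\end{proof}

\section{Embedding functors}\label{s:emb}

In this section $k$ is any field. We recall the definition of the functor and describe its points by sections of a group extension.

\subsection{Oriented embedding functors}\label{s:def}

For a field $F\supseteq k$, let $\fE(G,\Psi)(F)$ be the set of isomorphisms $f$ from $T_F$ onto a maximal torus of $G_F$ which carry $\Psi$ to the root datum of $G_F$ with respect to that torus.

Over $k^s$, an orientation is an isomorphism from $\Psi$ to the root datum of a maximal torus of $G$, taken modulo $W$, where different maximal tori are identified by conjugation. An \emph{orientation} $u$ over $k$ is therefore a Galois-stable $G(k^s)$-conjugacy class in $\fE(G,\Psi)(k^s)$. We write
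\[
X(F)=\fE(G,\Psi,u)(F)
\]
for the set of $f\in\fE(G,\Psi)(F)$ which are conjugate over $F^s$ to the members of $u$. Thus $X(L)\neq\emptyset$ for every sufficiently large finite Galois extension $L/k$. Two points of $X(F)$ with the same image differ by an element of $W$. By descent of homomorphisms, $X(F)=X(L)^{\Gal(L/F)}$ when $L/F$ is Galois.

The group $\tG(F)$ acts on $X(F)$ by conjugation through $\rho$. Each $f\in X(F)$ identifies $Y$ with the coroot lattice of $f(T)$, so it induces an isomorphism $\tf:S_F\to\rho^{-1}(f(T))$. The assignment $f\mapsto\tf$ commutes with conjugation and with Galois actions.

\begin{lemma}\label{trans}
Suppose that $F$ splits $T$, and let $f\in X(F)$. Then $\tG(F)$ acts transitively on $X(F)$, and the stabilizer of $f$ is $\tf(S(F))$.
\end{lemma}
\begin{proof}
Let $f'\in X(F)$. The tori $\rho^{-1}(f(T))$ and $\rho^{-1}(f'(T))$ are split. By Proposition~\ref{split} we may assume that they coincide. Then $f$ and $f'$ have the same image, so they differ by an element of $W$, and this element is represented in $\tG(F)$. Finally, $g$ fixes $f$ if and only if $\rho(g)$ centralizes $f(T)$, that is, lies in $f(T)$.
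\end{proof}

\subsection{Points and sections}\label{s:ext}

Let $F\supseteq k$ be a field, $L/F$ a finite Galois extension with group $\Gamma$ which splits $T$, and $f\in X(L)$. The group $\tG(L)\rtimes\Gamma$ acts on $X(L)$. Let $\fH$ be the stabilizer of $f$. By Lemma~\ref{trans}, the sequence
\begin{equation}\label{ext}
1\to S(L)\xrightarrow{\ \tf\ }\fH\to\Gamma\to1
\end{equation}
is exact. If $g\gamma\in\fH$, then $\inter(g)\circ{}^\gamma\tf=\tf$, so $g\,\gamma(\tf(t))\,g^{-1}=\tf(\gamma t)$ for $t\in S(L)$. Hence (\ref{ext}) induces the Galois action on $S(L)$, and it has a class
\[
\eta\in H^2(\Gamma,S(L)).
\]
This class vanishes if and only if (\ref{ext}) has a section; sections are always homomorphisms. Writing a section as $s(\gamma)=g_\gamma\gamma$, we get a cocycle $(g_\gamma)$ and a class $[s]\in H^1(F,\tG)$. Inflation is injective in degree one, so $[s]$ is trivial if and only if there is $h\in\tG(L)$ with $s(\gamma)=h\gamma h^{-1}$ for all $\gamma$.

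\begin{lemma}\label{sec}
The set $X(F)$ is nonempty if and only if {\rm(\ref{ext})} has a section $s$ with $[s]$ trivial.
\end{lemma}
\begin{proof}
Such a section exists if and only if $h\Gamma h^{-1}$ fixes $f$ for some $h\in\tG(L)$. This says that $\Gamma$ fixes $h^{-1}f$. By Lemma~\ref{trans}, every point of $X(L)$ has the form $h^{-1}f$.
\end{proof}

\section{Arithmetic of embedding functors}

We first prove the lemma on symmetric cocharacters and then the main theorem. In these two subsections $k$ is a global field. We fix a finite Galois extension $L/k$ which splits $T$ and satisfies $X(L)\ne\emptyset$, and we keep the notation of Section~\ref{s:glob}.

\subsection{Symmetric cocharacters}\label{s:sym}

Call $y\in Y$ \emph{symmetric} if $\gamma y=-y$ for some $\gamma\in\Gamma$. Put
\[
\Yf=IY+\sum_{w\ \mathrm{finite}}Y^0_w\ \subseteq\ Y^0 .
\]
Thus $\Yf/IY$ is the image under $\theta$ of the summands at the finite places.

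\begin{lemma}\label{sym}
Every symmetric $y$ lies in $\Yf$.
\end{lemma}
\begin{proof}
We may assume $y\neq0$. Let $K'$ and $K$ be the fixed fields of the stabilizers in $\Gamma$ of $y$ and of $\{y,-y\}$. Then $[K':K]=2$. By Proposition~\ref{quad}, there is a finite place $w$ of $L$ whose restriction to $K$ does not split in $K'$. Some $\gamma\in\Gamma_w$ is then trivial on $K$ but not on $K'$, so $\gamma y=-y$. Hence $N_wy=N_w\gamma y=-N_wy$, and $y\in Y^0_w$.
\end{proof}

\begin{coro}\label{cor}
We have $Y^0_w\subseteq\Yf$ for every place $w$. Moreover:
\begin{itemize}
\item[(a)] the map $H^1(\Gamma,S(L))\to\bigoplus_{v\mid\infty}H^1(\Gamma_w,S(L_w))$ is surjective;
\item[(b)] the group of everywhere locally trivial classes in $H^2(\Gamma,S(L))$ is isomorphic to $Y^0/\Yf$.
\end{itemize}
\end{coro}
\begin{proof}
If $w$ is archimedean, then $\Gamma_w$ has order at most $2$, so every element of $Y^0_w$ is symmetric. This gives the first assertion. It follows that the image of $\theta$ is $\Yf/IY$, and Theorem~\ref{TN} gives (b). It also follows that any family of archimedean classes can be completed, by classes at the finite places, to an element of $\ker\theta$. This gives (a).
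\end{proof}

\subsection{The local-global principle}\label{s:lgp}

Fix $f\in X(L)$, and let $\fH$ and $\eta$ be as in Section~\ref{s:ext}, with $F=k$.

\begin{prop}\label{obs}
Suppose that $X(k_v)\neq\emptyset$ for all $v$. Then $\eta$ is everywhere locally trivial, and $X(k)\neq\emptyset$ if and only if $\eta=0$. In particular, $X(k)\ne\emptyset$ if $\Yf=Y^0$.
\end{prop}
\begin{proof}
Let $\fH_w$ be the stabilizer of $f$ in $\tG(L_w)\rtimes\Gamma_w$. It is an extension of $\Gamma_w$ by $S(L_w)$ which contains the preimage of $\Gamma_w$ in $\fH$, so its class is the localization of $\eta$. By Lemma~\ref{sec} it has a section $s_w$ with $[s_w]$ trivial. Hence $\eta$ is locally trivial. The same lemma shows that $\eta=0$ if $X(k)\ne\emptyset$.

Conversely, suppose $\eta=0$, and let $s$ be a section of $\fH$. For archimedean $v$, the sections $s_w$ and $s|_{\Gamma_w}$ of $\fH_w$ differ by a cocycle $a_w:\Gamma_w\to S(L_w)$, say $s_w(\gamma)=a_w(\gamma)s(\gamma)$. By Corollary~\ref{cor}(a), there are a cocycle $a:\Gamma\to S(L)$ and elements $t_w\in S(L_w)$ with
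\[
a(\gamma)=t_w\,a_w(\gamma)\,\gamma(t_w)^{-1}\qquad(v\mid\infty,\ \gamma\in\Gamma_w).
\]
The section $s'(\gamma)=a(\gamma)s(\gamma)$ of $\fH$ satisfies $s'|_{\Gamma_w}=t_ws_wt_w^{-1}$. So $[s']$ is trivial at every archimedean place, and it is trivial by Theorem~\ref{HP}. Lemma~\ref{sec} now gives a $k$-point.
\end{proof}

\begin{theo}\label{main}
Suppose that all components of $R$ are of type $C$, or that $T$ is anisotropic at some place, or that $\Psi$ is generic. If $X(k_v)\neq\emptyset$ for all $v$, then $X(k)\neq\emptyset$.
\end{theo}
\begin{proof}
By Proposition~\ref{obs}, it suffices to show that $Y^0\subseteq\Yf$.

\smallskip
\noindent{\bf Case 1.} All components are of type $C$ (we allow $C_1=A_1$). The coroots of the roots which are long in their component are $\pm e_1,\dots,\pm e_n$ for a basis $e_1,\dots,e_n$ of $Y$, and $\Gamma$ permutes them. So $Y/IY$ is a direct sum of cyclic groups, one for each $\Gamma$-orbit of pairs $\{\pm e_i\}$. The summand generated by $e_i$ is $\ent/2\ent$ if $e_i$ is symmetric, and $\ent$ otherwise. Hence the torsion subgroup $Y^0/IY$ is generated by symmetric elements, and Lemma~\ref{sym} applies.

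\smallskip
\noindent{\bf Case 2.} $T$ is anisotropic at $v$. Then $N_wY\subseteq X_*(T)^{\Gamma_w}=0$. So $Y=Y^0_w$, which lies in $\Yf$ by Corollary~\ref{cor}.

\smallskip
\noindent{\bf Case 3.} $\Psi$ is generic. Every coroot is symmetric, since $s_\alpha(\alpha^\vee)=-\alpha^\vee$. The coroots span $Y$, so $Y\subseteq\Yf$ by Lemma~\ref{sym}.
\end{proof}

\begin{remark}
By Hilbert's Theorem 90, $H^2(\Gamma,S(L))$ injects into $H^2(k,S)$. So Proposition~\ref{obs} also shows, for arbitrary $\Psi$, that the only obstruction is an element of $\sha^2(k,S)$. This is Proposition 3.8 of \cite{L}.
\end{remark}

\begin{remark}
The proof allows weaker hypotheses. In Case 2 it is enough that $S$ has the same split rank over $k_v$ as over $k$. Indeed, $Y^0_w\subseteq Y^0$ are then saturated sublattices of $Y$ of the same rank, so they are equal. In Case 3 it is enough that the symmetric coroots span $Y$.
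\end{remark}

\subsection{The criterion over local fields}

Now let $k$ be a local field. The \emph{type} of a parabolic subgroup, or of a parabolic subset of $R$, is the set of vertices of the Dynkin diagram belonging to its Levi part. The Tits index $\Delta^\circ(G)$ is the type of a minimal parabolic $k$-subgroup. The Tits index $\Delta^\circ(\Psi)$ is the type of a minimal Galois-stable parabolic subset of $R$. The orientation $u$ identifies the two Dynkin diagrams with their Galois actions.

We use three standard facts. A Galois-stable type is the type of a parabolic $k$-subgroup if and only if it contains $\Delta^\circ(G)$ (\cite{SGA3}, Exp.~XXVI, 3.8 and 5.7). For nonarchimedean $k$, the set $H^1(k,\tG)$ is trivial (Kneser; \cite{BT}, 4.7). If $L/k$ is finite Galois with group $\Gamma$ and splits $S$, then $H^2(\Gamma,S(L))\simeq Y^\Gamma/NY$ (the local Tate--Nakayama theorem, \cite{Ta}).

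The next result is Theorem 3.13 of \cite{L}. The reduction to a Levi subgroup and the nonarchimedean case follow the plan of \cite{L}. The real case is the classical argument with fundamental tori (cf.\ \cite{Ko}, \S10).

\begin{theo}
Over a local field $k$, we have $X(k)\neq\emptyset$ if and only if $u(\Delta^\circ(\Psi))\supseteq\Delta^\circ(G)$.
\end{theo}
\begin{proof}
Let $P\subseteq R$ be a minimal Galois-stable parabolic subset, and $R_1=P\cap-P$. Each $f\in X(k^s)$ determines a parabolic subgroup $Q_f$ with roots $P$ and a Levi subgroup $M_f$ with roots $R_1$. The type of $Q_f$ is $u(\Delta^\circ(\Psi))$. If $f$ is defined over $k$, so is $Q_f$. This proves necessity.

Conversely, let $Q$ be a parabolic $k$-subgroup of that type, and $M$ a Levi $k$-subgroup of $Q$. Over $k^s$, all such pairs of the given type are conjugate, and the stabilizer of $(Q,M)$ is $M$. So the $f\in X(k^s)$ with $(Q_f,M_f)=(Q,M)$ form one Galois-stable $M(k^s)$-class. This class is an orientation of $(T,R_1)$ with respect to $M$. The lattice spanned by $R_1^\vee$ has no Galois-fixed element $\mu\ne0$. Otherwise, removing from $P$ the roots $\alpha\in R_1$ with $\langle\alpha,\mu\rangle<0$ would give a smaller stable parabolic subset. Replacing $(G,R)$ by $(M,R_1)$, we may thus assume that $Y$ has no nonzero Galois-fixed element. There is nothing to prove if $k=\cpx$.

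\smallskip
\noindent{\bf Case 1.} $k$ is nonarchimedean. Choose $L$ and $f$ as in Section~\ref{s:ext}. Then $H^2(\Gamma,S(L))=0$, so (\ref{ext}) has a section $s$. The class $[s]\in H^1(k,\tG)$ is trivial, and Lemma~\ref{sec} applies.

\smallskip
\noindent{\bf Case 2.} $k=\re$. Complex conjugation $c$ acts as $-1$ on $Y$, hence on $R$. The pairs $(B,cB)$ are Zariski dense among all pairs of Borel subgroups of $G_\cpx$, being the real points of the Weil restriction of the flag variety, which is rational. So we can choose $B$ opposite to $cB$. Take $f\in X(\cpx)$ with image the real torus $B\cap cB$. Let $R^+\subseteq R$ be the positive system which $f$ carries to the roots of $B$. Then ${}^cf$ has the same image as $f$ and carries $-R^+$ to the roots of $cB$. Hence it too carries $R^+$ to the roots of $B$. Since $f$ and ${}^cf$ differ by an element of $W$, they are equal.
\end{proof}

\subsection{Application to algebras with involution}

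Here $k$ is a commutative ring in which $2$ is invertible, and $\fE(G,\Psi)(k)$ is defined as in Section~\ref{s:def}. Let $K$ be $k$ or a quadratic \'etale $k$-algebra. Let $(A,\tau)$ be an Azumaya $K$-algebra of degree $n$ with involution, and $(E,\sigma)$ an \'etale $K$-algebra of rank $n$ with involution. We assume that $\sigma|_K=\tau|_K$ has fixed ring $k$, and that $E^\sigma$ has rank $\lceil n/2\rceil$ if $K=k$. Put $G=U(A,\tau)^\circ$ and $T=U(E,\sigma)^\circ$. \'Etale locally, these data take one of two forms, where $V=k^n$.
\begin{itemize}
\item[1.] If $K=k$, then $A=\End(V)$, the involution $\tau$ is adjoint to a split symmetric or alternating form, and $E$ is the diagonal algebra. The torus $T$ has character lattice $\ent^m$, with $m=\lfloor n/2\rfloor$. Its set of weights on $V$ is $\Omega=\{\pm e_1,\dots,\pm e_m\}$, together with $0$ if $n$ is odd.
\item[2.] Otherwise, $A=\End(V)\times\End(V)^{op}$ and $E=k^n\times k^n$, with the exchange involutions. Then $T$ is the diagonal torus of $G=\mathrm{GL}(V)$, and its set of weights on $V$ is $\Omega=\{e_1,\dots,e_n\}$.
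\end{itemize}
The datum $\Psi$ is the one given locally by the diagonal embedding $f_0:T\to G$. An \emph{embedding} of $(E,\sigma)$ into $(A,\tau)$ is an injective $k$-algebra homomorphism which respects the involutions and maps $K$ to $K$.

The following is Theorem 2.15(1) of \cite{L}. Type $D_4$ and the orthogonal case of degree $2$ are excluded there, but the proof below covers them.

\begin{theo}\label{alg}
Restriction to $T$ is a bijection from the set of embeddings of $(E,\sigma)$ into $(A,\tau)$ onto $\fE(G,\Psi)(k)$.
\end{theo}
\begin{proof}
Both sides satisfy \'etale descent, so we work locally with the forms above. Call a homomorphism $T\to G$ \emph{standard} if locally its weights on $V$ are the elements of $\Omega$, or those of $-\Omega$, each with multiplicity one.

An embedding is determined by the images of the $n$ (resp.\ $2n$) coordinate idempotents of $E$. These decompose $V$ into $n$ summands. Injectivity means that each summand is faithful, and hence of rank one. In form 1, the summands $V_\chi$ are indexed by $\chi\in\Omega$, and compatibility with the involutions means $V_\chi\perp V_{\chi'}$ for $\chi+\chi'\neq0$. In form 2, the embedding is locally the identity or the exchange on $K$. In either case the decomposition is arbitrary, and the weights are $\Omega$ or $-\Omega$ respectively. In both forms we obtain exactly the weight decompositions of the standard homomorphisms. So embeddings correspond bijectively to standard homomorphisms.

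Given a standard homomorphism, choose \'etale locally generators of its weight spaces, having in form 1 the Gram matrix of the standard basis. This shows that it is locally conjugate under $U(A,\tau)$ to $f_0$ or to $t\mapsto f_0(t^{-1})$. So it lies in $\fE(G,\Psi)$.

Conversely, maximal tori are \'etale locally conjugate (\cite{SGA3}, Exp.~XII, 1.7). So a point of $\fE(G,\Psi)$ is locally conjugate to $f_0$ composed with an automorphism $a$ of the root datum. It remains to check that $a\Omega=\pm\Omega$.

In form 1 this is clear if $m\le1$. If $m\geq2$, then $a$ preserves $\ent^m$ and the form $\sum_{\alpha\in R}\langle x,\alpha^\vee\rangle^2$, which is a positive multiple of $\sum x_i^2$. So $a$ is a signed permutation.

In form 2, after composing $a$ with a permutation and possibly with $-1$, we may assume that it fixes all roots and coroots. Then $a(e_i)=e_i+d(e_1+\dots+e_n)$ for an integer $d$ independent of $i$, and $\det a=1+nd=\pm1$. So either $d=0$, or $(n,d)$ is $(1,-2)$ or $(2,-1)$. In the last two cases $a\Omega=-\Omega$.
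\end{proof}

If $k$ is a global field and $\tau$ is symplectic, then $\Psi$ is of type $C$ and has a unique orientation. Theorems~\ref{main} and \ref{alg} then give the local-global principle of \cite{PR} for symplectic involutions.

\end{document}
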